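\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathrm M}
\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nat}[1]{\langle #1\rangle^{\natural}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[A short proof of the percentile sparse bound]{A short proof of the percentile sparse bound for the intrinsic square function}
\author{Claude}
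\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio has shown that Wilson's intrinsic square function and the smooth grand maximal function obey pointwise sparse bounds, over a common sparse collection, whose coefficients are percentile oscillations modulo polynomials. We give a short, self-contained proof. The tails of the test functions are removed pointwise at the outset, and the remaining coefficients satisfy a packing estimate, proved by duality. One stopping time then yields both bounds. The argument also shows that the polynomial order need not be restricted by the smoothness, that the test functions need only have mean zero, and that the input need not have compact support.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
A square function cannot be large on much of a set where the corresponding maximal function is small. For the area integral, this principle is found in the work of Fefferman and Stein \cite{FS72}. Sparse domination gives it a pointwise form. Conde-Alonso, Lorist and Rey \cite{CLR26} bounded martingale square functions by sparse sums of percentiles of localized maximal functions, and obtained a linear bound of the same kind for Calder\'on--Zygmund operators. Di Plinio \cite{DPpoly} subtracted a local polynomial of degree less than $m$ before taking the maximal function, and called the resulting coefficients \emph{percentile oscillations} of order $m$.

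The main theorem of \cite{DPsquare} dominates Wilson's intrinsic square function \cite{Wilson07} of smoothness $\tau>m-1$ by a quadratic sparse sum of these coefficients. It also dominates the grand maximal function by the linear sum over the same cubes. Among its consequences are weighted Hardy space estimates with sharp dependence on the $A_\infty$ characteristic, as well as the weighted inequalities of Lerner \cite{Lerner11}. This article gives a simpler proof of that theorem, in the somewhat stronger form of Theorem \ref{t:main}.

The proof in \cite{DPsquare}, the only one we know of, carries the tails of the test functions through the stopping time. A Calder\'on--Zygmund decomposition gives a local weak-type estimate, which is fed into the stopping principle of \cite[Proposition 5.1]{DPpoly}. The tails are then redistributed among the stopping cubes by a balayage argument, and the cubes outside the top cube are treated separately, after a change of grid. The maximal bound is taken from the proof of \cite[Proposition 9.5]{DPpoly}.

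Two observations shorten this considerably. First, the tails can be disposed of before any cube is selected. The tail of a test function attached to a dyadic cube is seen by the ancestors of that cube, and these already appear in the square function (Lemma \ref{l:tails}). No balayage is then needed. Second, the compactly supported coefficients that remain satisfy a Carleson packing estimate with a direct proof (Proposition \ref{p:pack}): we add up the extremal test functions, and cut their sum into bumps. The input is never split into good and bad parts, and no weak-type estimate is used. After this, a plain stopping time in the standard dyadic grid proves both bounds on all of $\R^d$. The only nonelementary result that we quote is Whitney's partition of unity.

Several ingredients have earlier sources. The pointwise comparison of decaying and compactly supported intrinsic square functions is due to Wilson \cite{Wilson07} for $\tau\leq1$, and rests on a decomposition of Uchiyama \cite{Uchiyama82}. Lemma \ref{l:tails} is a version of it with higher moments, proved by truncation and moment correction like \cite[Lemma 4.2]{DPsquare}. Proposition \ref{p:pack} transposes, to the side of the test functions, the Calder\'on--Zygmund argument of \cite[Proposition 4.3]{DPsquare}, and keeps its use of Whitney cubes and almost orthogonality. The stopping time is of the kind customary in sparse domination. The telescoping of polynomials along stopping cubes appears in \cite{LLO22} and \cite{DPpoly}.

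\section{Main result}\label{s:main}
\subsection{Notation}\label{ss:notation}
Fix a real number $\tau>0$ and an integer $m\geq0$. Constants implied by $\lesssim$ and $\sim$ depend on $d,\tau,m$ alone. Functions are complex valued, and $\Pol^n$ denotes the polynomials of degree at most $n$, with $\Pol^{-1}=\{0\}$. Cubes are half-open with sides parallel to the axes. We write $c(Q)$, $\ell(Q)$ and $tQ$ for the center, the sidelength and the concentric dilates of $Q$. The standard dyadic grid is $\D$. For $Q\in\D$, we denote by $\D(Q)$ the dyadic cubes contained in $Q$, and by $\widehat Q$ its parent. A collection $\mathcal S$ is \emph{$\frac12$-sparse} when its cubes $S$ contain pairwise disjoint measurable sets of measure at least $\frac12|S|$.

The remaining definitions are those of \cite[\S2.1]{DPsquare}. The class $\Phi^{\tau,1}(R)$ is made of the functions $|R|^{-1}\varphi\big((\cdot-c(R))/\ell(R)\big)$, where
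\begin{equation}\label{e:class}
|\partial^\alpha\varphi(x)|+\frac{|\partial^\alpha\varphi(x+y)-\partial^\alpha\varphi(x)|}{|y|^{\tau-\lfloor\tau\rfloor}}\leq(1+|x|)^{-d-\tau-1}
\end{equation}
whenever $|\alpha|\leq\lfloor\tau\rfloor$, $x\in\R^d$ and $0<|y|\leq1$. Its members that annihilate $\Pol^{\lfloor\tau\rfloor}$ form the class $\Psi^{\tau,1}(R)$. If $Q$ is a cube or $\R^d$, and $x\in Q$, let
\[
\M^\tau_Qf(x)\coloneqq\sup\left\{\Big|\int f\varphi\Big|:\ \varphi\in\Phi^{\tau,1}(B),\ \supp\varphi\subseteq B,\ x\in B\subseteq Q\right\},
\]
where $B$ ranges over cubes. This is at most the Hardy--Littlewood maximal function of $f\ind_Q$. Let $\mathsf P^m_Qf\in\Pol^{m-1}$ be the Taylor polynomial of $f$ averaged against a fixed smooth bump on $Q$; its formula will play no role. For $0<r<1$, the percentile oscillation of $f$ on $Q$ is the finite number
\[
\nat f_{m,Q}\coloneqq\inf\left\{s>0:\left|\left\{x\in Q:\M^\tau_{3Q}\big[f-\mathsf P^m_{3Q}f\big](x)>s\right\}\right|\leq r|Q|\right\}.
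\]

\subsection{The intrinsic square function}
Let $\Psi^{\tau,1}_0(R)\supseteq\Psi^{\tau,1}(R)$ be the class of all functions in $\Phi^{\tau,1}(R)$ with mean zero, and set
\[
\mathrm S^\tau_0f\coloneqq\bigg(\sum_{R\in\D}\ \sup_{\varphi\in\Psi^{\tau,1}_0(R)}\Big|\int f\varphi\Big|^2\ind_R\bigg)^{\frac12}.
\]
The square function $\mathrm S^\tau$ of \cite{DPsquare} is given by the same formula with $\Psi^{\tau,1}(R)$, so that $\mathrm S^\tau f\leq\mathrm S^\tau_0f$.

\begin{theorem}\label{t:main}
Let $\tau>0$, let $m\geq0$ be an integer, and let $0<r\leq2^{-d-2}$. To every $f\in L^2(\R^d)$ there corresponds a $\frac12$-sparse collection $\mathcal S\subseteq\D$ for which, at every point of $\R^d$,
\begin{equation}\label{e:main}
\mathrm S^\tau_0f\lesssim\Big(\sum_{S\in\mathcal S}\big[\nat f_{m,S}\big]^2\ind_S\Big)^{\frac12},
\qquad
\M^\tau_{\R^d}f\lesssim\sum_{S\in\mathcal S}\nat f_{m,S}\ind_S.
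\end{equation}
\end{theorem}

The theorem of \cite[\S2.2]{DPsquare} is \eqref{e:main} with $\mathrm S^\tau$ in place of $\mathrm S^\tau_0$, for $\tau>m-1$ and compactly supported $f$. In \cite[Remark 4.5]{DPsquare} the range is extended to $\tau>m-2$, for test functions that have mean zero and annihilate $\Pol^{m-1}$. Both statements are contained in Theorem \ref{t:main}.

\section{A packing principle}\label{s:pack}
We measure smoothness at the scale $t>0$ by the norm
\[
\|v\|_{(t)}\coloneqq\max_{|\alpha|\leq\lfloor\tau\rfloor}t^{|\alpha|}\|\partial^\alpha v\|_\infty
+t^\tau\max_{|\alpha|=\lfloor\tau\rfloor}\ \sup_{x\neq y}\frac{|\partial^\alpha v(x)-\partial^\alpha v(y)|}{|x-y|^{\tau-\lfloor\tau\rfloor}}.
\]
With $\gamma\coloneqq\min\{1,\tau\}$, we have
\begin{equation}\label{e:holder}
\|v\|_{(t)}\leq\max\Big\{1,\frac ts\Big\}^\tau\|v\|_{(s)},\qquad
|v(x)-v(y)|\lesssim\Big(\frac{|x-y|}t\Big)^\gamma\|v\|_{(t)}.
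\end{equation}
For functions supported in a cube $B$, membership in $\Phi^{\tau,1}(B)$ amounts, up to constants, to $\|v\|_{(\ell(B))}\leq|B|^{-1}$. Hence
\begin{equation}\label{e:test}
\Big|\int hv\Big|\lesssim|B|\,\|v\|_{(\ell(B))}\,\M^\tau_{3Q}h(x)
\qquad\text{if }\supp v\cup\{x\}\subseteq B\subseteq3Q.
\end{equation}

For $R\in\D$, let $\mathcal A(R)$ be the set of functions $v$ supported in $2R$ with $\|v\|_{(\ell(R))}\leq1$. Let $\mathcal A_0(R)$ be the subset of those that annihilate $\Pol^m$; in particular, these have mean zero. Define the seminorms
\[
\nu_R(h)\coloneqq\sup_{v\in\mathcal A(R)}\frac1{|R|}\Big|\int hv\Big|,\qquad
\mu_R(h)\coloneqq\sup_{v\in\mathcal A_0(R)}\frac1{|R|}\Big|\int hv\Big|.
\]
Taking $B=2R$ in \eqref{e:test},
\begin{equation}\label{e:munu}
\mu_R(h)\leq\nu_R(h)\lesssim\M^\tau_{3Q}h(x),\qquad x\in R\in\D(Q).
\end{equation}
We also note that, for any cube $P$,
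\begin{equation}\label{e:geom}
\sum_{\substack{R\in\D:\ 2R\cap2P\neq\varnothing\\ \ell(R)\geq\ell(P)/4}}\Big(\frac{\ell(P)}{\ell(R)}\Big)^\gamma\lesssim1,
\end{equation}
because each sidelength contributes boundedly many terms.

\begin{proposition}\label{p:pack}
Let $Q\in\D$, $h\in L^1_{\mathrm{loc}}(\R^d)$ and $\lambda\geq0$. Suppose that every cube of $\mathcal T\subseteq\D(Q)$ contains a point at which $\M^\tau_{3Q}h\leq\lambda$. Then
\[
\sum_{R\in\mathcal T}|R|\,\mu_R(h)^2\lesssim\lambda^2|Q|.
\]
\end{proposition}

\begin{proof}
We may assume that $\mathcal T$ is finite and nonempty. Write $\mu_R=\mu_R(h)$, so that $\mu_R\lesssim\lambda$ for $R\in\mathcal T$, by \eqref{e:munu}. Choose $v_R\in\mathcal A_0(R)$ such that $\int hv_R$ is real and at least $\frac12|R|\mu_R$. Then
\begin{equation}\label{e:dual}
A\coloneqq\sum_{R\in\mathcal T}|R|\mu_R^2\leq2\int hu,\qquad\text{where }u\coloneqq\sum_{R\in\mathcal T}\mu_Rv_R.
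\end{equation}

\emph{The size of $u$.} Let $P,R\in\mathcal T$ with $\ell(P)\leq\ell(R)$. Since $v_P$ has mean zero, \eqref{e:holder} gives $|\int v_P\overline{v_R}|\lesssim|P|(\ell(P)/\ell(R))^\gamma$. The integral vanishes unless $2P$ meets $2R$. Thus
\[
\|u\|_2^2\lesssim\sum_{\substack{P,R\in\mathcal T:\ 2P\cap2R\neq\varnothing\\ \ell(P)\leq\ell(R)}}(\mu_P^2+\mu_R^2)\,|P|\Big(\frac{\ell(P)}{\ell(R)}\Big)^\gamma\lesssim A.
\]
For the terms with $\mu_P^2$ we summed in $R$ by \eqref{e:geom}. For those with $\mu_R^2$ we summed in $P$, using that the cubes $P$ of one sidelength are disjoint and lie in $5R$. As $u$ is supported in $2Q$, it follows that
\begin{equation}\label{e:L1}
\|u\|_1\lesssim|Q|^{\frac12}A^{\frac12}.
\end{equation}

\emph{Cutting $u$ into bumps.} In each $R\in\mathcal T$ pick a point where $\M^\tau_{3Q}h\leq\lambda$, and let $F\subseteq Q$ be the finite set of these points. We apply Whitney's construction \cite[Chapter VI, \S1]{Stein70} to the closed set $F$. It provides cubes $W$ with disjoint interiors, and smooth functions $\eta_W\geq0$ supported in $2W$, such that
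\begin{gather*}
\diam W\leq\dist(W,F)\leq4\diam W,\\
|\partial^\alpha\eta_W|\lesssim_\alpha\ell(W)^{-|\alpha|},\qquad\sum_W\eta_W=1\ \text{ on }\R^d\setminus F.
\end{gather*}
If $R\in\mathcal T$ and $y\in2W\cap2R$, then $\frac12\diam W\leq\dist(y,F)\leq2\diam R$. Therefore
\begin{equation}\label{e:small}
R\in\mathcal T,\quad2W\cap2R\neq\varnothing\quad\Longrightarrow\quad\ell(W)\leq4\ell(R).
\end{equation}
Let $\mathcal W$ consist of the cubes $W$ for which $2W$ meets some $2R$, $R\in\mathcal T$. By \eqref{e:small}, they have $\ell(W)\leq4\ell(Q)$ and lie in a fixed dilate of $Q$, so $\sum_{W\in\mathcal W}|W|\lesssim|Q|$. Since $F$ is a null set and $hu\in L^1$, dominated convergence gives $\int hu=\sum_{W\in\mathcal W}\int h\eta_Wu$.

Fix $W\in\mathcal W$ and $y\in W$, and write
\[
\eta_Wu=u(y)\,\eta_W+\sum_{R\in\mathcal T}\mu_R\,\eta_W\,[v_R-v_R(y)].
\]
Only the cubes $R$ in \eqref{e:small} contribute. For these, $v_R-v_R(y)$ is $O((\ell(W)/\ell(R))^\gamma)$ on $2W$, by \eqref{e:holder}. Its derivatives of positive order and its H\"older seminorm, normalized at the scale $\ell(W)$, obey the same bound. The Leibniz rule, \eqref{e:geom} and $\mu_R\lesssim\lambda$ now give
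\begin{equation}\label{e:bump}
\|\eta_Wu\|_{(\ell(W))}\lesssim|u(y)|+\lambda,\qquad y\in W.
\end{equation}

\emph{Testing.} Let $z\in F$ be a point nearest to $W$. The set $\supp(\eta_Wu)\cup\{z\}$ lies in $2Q$ and has diameter $\lesssim\ell(W)\lesssim\ell(Q)$. It is therefore contained in a cube $B\subseteq2Q$ with $\ell(B)\sim\ell(W)$. Apply \eqref{e:test} at the point $z$, and average \eqref{e:bump} over $y\in W$:
\[
\Big|\int h\eta_Wu\Big|\lesssim\lambda\int_W|u|+\lambda^2|W|.
\]
Summing over $\mathcal W$ and using \eqref{e:dual} and \eqref{e:L1}, we get $A\lesssim\lambda|Q|^{1/2}A^{1/2}+\lambda^2|Q|$. Since $A$ is finite, $A\lesssim\lambda^2|Q|$.
\end{proof}

\section{Sparse domination of the intrinsic square function}\label{s:proof}
We first reduce $\mathrm S^\tau_0f$ to the coefficients $\mu_R(f)$. The reduction creates vanishing moments of any order from mean zero alone, which is why Theorem \ref{t:main} needs no relation between $m$ and $\tau$.

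\begin{lemma}\label{l:tails}
If $f\in L^2(\R^d)$, then $(\mathrm S^\tau_0f)^2\lesssim\sum_{R\in\D}\mu_R(f)^2\ind_R$ everywhere.
\end{lemma}

\begin{proof}
Let $R_k$ be the $k$-th dyadic ancestor of $R=R_0$, and note that $2^kR\subseteq2R_k$. It is enough to prove
\begin{equation}\label{e:tails}
\Big|\int f\varphi\Big|\lesssim\sum_{k\geq0}2^{-k}\mu_{R_k}(f),\qquad\varphi\in\Psi^{\tau,1}_0(R).
\end{equation}
Indeed, for each $k$ the map $R\mapsto R_k$ permutes the dyadic cubes containing a given point $x$. So \eqref{e:tails} and the Cauchy--Schwarz inequality give
\[
\mathrm S^\tau_0f(x)^2\lesssim\sum_{k\geq0}2^{-k}\sum_{R\ni x}\mu_{R_k}(f)^2=2\sum_{R\ni x}\mu_R(f)^2.
\]

To prove \eqref{e:tails}, translate and dilate so that $c(R)=0$ and $\ell(R)=1$. Fix smooth functions $\chi$ and $\zeta_\alpha$, $|\alpha|\leq m$, supported in $R$, such that $\chi=1$ on $\frac12R$ and $\int x^\beta\zeta_\alpha=\delta_{\alpha\beta}$ for $|\beta|\leq m$. For $k\geq0$, put $\chi_k\coloneqq\chi(2^{-k}\cdot)$ and
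\[
\sigma_k\coloneqq\chi_k\varphi-\sum_{|\alpha|\leq m}c_{k,\alpha}\,2^{-kd}\zeta_\alpha(2^{-k}\cdot),\qquad
c_{k,\alpha}\coloneqq\int(2^{-k}x)^\alpha\chi(2^{-k}x)\varphi(x)\dd x.
\]
Then $\sigma_k$ is supported in $2^kR$ and annihilates $\Pol^m$. The function $x^\alpha\chi(x)$ is Lipschitz, and its value at the origin may be subtracted because $\int\varphi=0$. Hence
\[
|c_{k,\alpha}|\lesssim2^{-k}\int|x||\varphi(x)|\dd x\lesssim2^{-k}.
\]
In particular, $\sigma_k\to\varphi$ in $L^2(\R^d)$.

Set $\chi_{-1}=\sigma_{-1}\coloneqq0$. The cutoffs $\chi_k-\chi_{k-1}$ have uniformly bounded derivatives, and are supported where $1+|x|\sim2^k$. By \eqref{e:holder} and \eqref{e:class},
\[
\|(\chi_k-\chi_{k-1})\varphi\|_{(2^k)}\leq2^{k\tau}\|(\chi_k-\chi_{k-1})\varphi\|_{(1)}\lesssim2^{-k(d+1)}.
\]
The correction terms in $\sigma_k$ and $\sigma_{k-1}$ satisfy the same bound, by the estimate for $c_{k,\alpha}$. So $\sigma_k-\sigma_{k-1}$ is $O(2^{-k(d+1)})$ times a member of $\mathcal A_0(R_k)$. As $|R_k|=2^{kd}$, this means that $|\int f(\sigma_k-\sigma_{k-1})|\lesssim2^{-k}\mu_{R_k}(f)$. Summing in $k$ proves \eqref{e:tails}.
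\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
For $Q\in\D$, abbreviate $\pi_Q\coloneqq\mathsf P^m_{3Q}f$, $\lambda_Q\coloneqq\nat f_{m,Q}$ and $\mu_Q\coloneqq\mu_Q(f)$. By the definition of $\lambda_Q$, the set
\[
H_Q\coloneqq\left\{x\in Q:\M^\tau_{3Q}[f-\pi_Q](x)\leq\lambda_Q\right\}
\]
satisfies $|Q\setminus H_Q|\leq r|Q|\leq2^{-d-2}|Q|$. Since $\mu_R=\mu_R(f-\pi_Q)$ for every $R$, Proposition \ref{p:pack} gives
\[
\int_{H_Q}\sum_{R\in\D(Q)}\mu_R^2\ind_R\leq\sum_{\substack{R\in\D(Q)\\ R\cap H_Q\neq\varnothing}}|R|\mu_R^2\lesssim\lambda_Q^2|Q|.
\]
By Chebyshev's inequality, there is a constant $K=K(d,\tau,m)$ for which
\[
G_Q\coloneqq\Big\{x\in H_Q:\sum_{R\in\D(Q)}\mu_R^2\ind_R(x)\leq K\lambda_Q^2\Big\}
\]
satisfies $|Q\setminus G_Q|\leq2^{-d-1}|Q|$.

\emph{Stopping.} Each dyadic cube lies in one of the $2^d$ orthants, so we may select the cubes, and prove \eqref{e:main}, in one orthant at a time. For $n\geq0$, let $Q_n$ be the dyadic cube of that orthant with sidelength $4^n$ and a vertex at the origin. These cubes exhaust the orthant.

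Given $Q\in\D$, take the cubes of $\D(Q)$ that do not meet $G_Q$, and add $Q_{n-1}$ to them if $Q=Q_n$ with $n\geq1$. Let $\ch(Q)$ be the maximal cubes of this family. Since $|Q\setminus G_Q|<2^{-d}|Q|$, all of them have sidelength at most $\frac14\ell(Q)$, and so $Q_{n-1}\in\ch(Q_n)$. They are pairwise disjoint, and their total measure is at most $(2^{-d-1}+4^{-d})|Q|\leq\frac12|Q|$.

Let $\mathcal S_n$ consist of $Q_n$ and of the cubes obtained from it by iterating $\ch$. Then $\mathcal S_{n-1}\subseteq\mathcal S_n$. The union $\mathcal S\coloneqq\bigcup_n\mathcal S_n$ is $\frac12$-sparse, as the sets $S\setminus\bigcup\ch(S)$, $S\in\mathcal S$, are pairwise disjoint. For a dyadic cube $R$ of the orthant, let $R^*$ be the smallest cube of $\mathcal S$ containing it. No cube of $\ch(R^*)$ contains $R$, and therefore
\begin{equation}\label{e:meets}
R\cap G_{R^*}\neq\varnothing.
\end{equation}

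\emph{The square function.} Fix $x$ and $S\in\mathcal S$. The cubes $R\ni x$ with $R^*=S$ are nested. By \eqref{e:meets}, any finitely many of them have a common point in $G_S$, so the sum of $\mu_R^2$ over all of them is at most $K\lambda_S^2$. Consequently
\[
\sum_{R\ni x}\mu_R^2=\sum_{S\in\mathcal S,\ S\ni x}\ \sum_{R\ni x,\ R^*=S}\mu_R^2\leq K\sum_{S\in\mathcal S}\lambda_S^2\ind_S(x).
\]
With Lemma \ref{l:tails}, this is the first estimate in \eqref{e:main}.

\emph{The maximal function.} Any cube $B\ni x$ lies in $2R$, where $R$ is the dyadic cube containing $x$ with $2\ell(B)\leq\ell(R)<4\ell(B)$. Thus $\M^\tau_{\R^d}f(x)\lesssim\sup_{R\ni x}\nu_R(f)$. We use three properties of these seminorms:
\begin{equation}\label{e:nu}
\nu_R(f-\pi_{R^*})\lesssim\lambda_{R^*},\qquad\nu_R\lesssim\nu_{\widehat R},\qquad\nu_R(p)\lesssim\nu_S(p),
\end{equation}
the last one for $p\in\Pol^m$ and $R\in\D(S)$. The first follows from \eqref{e:meets} and \eqref{e:munu}, and the second from $2R\subseteq2\widehat R$ and \eqref{e:holder}. The third holds because $\nu_R(p)\sim\|p\|_{L^\infty(2R)}$, by scaling and the equivalence of norms on $\Pol^m$.

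Fix a dyadic cube $R\ni x$, and define $S_0\coloneqq R^*$ and $S_{i+1}\coloneqq(\widehat{S_i})^*$. This is a strictly increasing sequence of cubes of $\mathcal S$ containing $R$. By \eqref{e:nu}, and since $S_i^*=S_i$,
\begin{align*}
\nu_R(\pi_{S_i}-\pi_{S_{i+1}})&\lesssim\nu_{S_i}(f-\pi_{S_i})+\nu_{\widehat{S_i}}(f-\pi_{S_{i+1}})\lesssim\lambda_{S_i}+\lambda_{S_{i+1}},\\
\nu_R(\pi_{S_n})&\lesssim\nu_{S_n}(f-\pi_{S_n})+\nu_{S_n}(f)\lesssim\lambda_{S_n}+|S_n|^{-\frac12}\|f\|_2.
\end{align*}
Writing $f=(f-\pi_{S_0})+\sum_{i<n}(\pi_{S_i}-\pi_{S_{i+1}})+\pi_{S_n}$ and letting $n\to\infty$, we conclude that
\[
\nu_R(f)\lesssim\sum_{i\geq0}\lambda_{S_i}\leq\sum_{S\in\mathcal S}\lambda_S\ind_S(x).
\]
This is the second estimate in \eqref{e:main}.\qed

\begin{remark}
The only property of $\pi_Q$ used above is that it belongs to $\Pol^{m-1}$. Theorem \ref{t:main} therefore holds, with the same constants, for any choice of such polynomials in the definition of $\nat f_{m,Q}$. The hypothesis $f\in L^2(\R^d)$ served only to obtain $\int f\sigma_k\to\int f\varphi$ and $\nu_{S_n}(f)\to0$. Both limits hold for $f\in L^p(\R^d)$, $1\leq p<\infty$, and so does the theorem.
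\end{remark}

\end{document}
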